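# Killing fields on separated Riemannian stacks: a counterexample and a short proof of finite dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrera-Carmona and Valencia state that the geometric Killing fields of a proper Riemannian groupoid with compact orbit space form a finite-dimensional algebra. We show that this is false as stated. It becomes true if one divides by all fields tangent to the orbits, and it holds unchanged for regular groupoids and for groupoids with abelian isotropy. We prove the corrected theorem, with a sharp bound, by an elementary argument with geodesics. We also give a short proof of their existence theorem for invariant groupoid metrics.

## 1. Introduction

### Definitions

Manifolds are Hausdorff and second countable. Let $X=(X_1\rightrightarrows M)$ be a Lie groupoid with source $s$, target $t$, algebroid $A=\ker ds|_M$ and anchor $\rho=dt|_A$. It is *proper* if $(s,t)$ is a proper map, and *regular* if $\rho$ has locally constant rank.

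A groupoid metric $\eta$ in the sense of [dHF] induces metrics on $X_1$ and $M$ for which $s$ and $t$ are Riemannian submersions. This is the only property of $\eta$ used in §§2–4. Write $O_x$ for the orbit of $x$, and put
$$D_x=T_xO_x=\rho(A_x),\qquad N_x=D_x^\perp\cong T_xM/D_x .$$

A *multiplicative field* is a pair of vector fields $(\xi,v)$ on $X_1$ and $M$ that forms a groupoid morphism $X\to TX$. The flows of $\xi$ and $v$ commute with $s$, $t$ and the unit map, so the local flow $\varphi_\tau$ of $v$ preserves $D$. The pair is *weak Killing* if all the induced maps $N_x\to N_{\varphi_\tau(x)}$ are isometries.

Each $\alpha\in\Gamma(A)$ gives a weak Killing field $\delta\alpha=(\alpha^r-\alpha^l,\rho(\alpha))$. The algebra of *geometric Killing fields* of [HV] is
$$\mathfrak o=\{\text{weak Killing multiplicative fields}\}/\operatorname{im}\delta .$$
Let $\mathfrak t\subset\mathfrak o$ consist of the classes with $v(x)\in D_x$ for all $x$. Then $\mathfrak o/\mathfrak t$ is the space of normal components of the fields $v$. This is the quotient normally used to define transverse fields of a singular Riemannian foliation.

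### Results

The finite-dimensionality theorem of [HV, §4.2] reads:

> **(∗)** If $(X,\eta)$ is a proper Riemannian groupoid with compact orbit space, then $\dim\mathfrak o<\infty$.

We do not prove (∗) in this generality, because it is false.

**Theorem A.** Let $SU(2)$ act on $S^4\times S^1$, through $\mathbb C^2$ on $S^4\subset\mathbb C^2\times\mathbb R$ and trivially on $S^1$. For every groupoid metric on the action groupoid, $\mathfrak t$ is infinite-dimensional. Hence so is $\mathfrak o$.

The next theorem shows that $\mathfrak t$ is the only obstruction.

**Theorem B.** Let $(X,\eta)$ be a proper Riemannian groupoid whose orbit space has finitely many components. Let $q_j$ be the least codimension of an orbit in the $j$-th component.

1. We have $\dim(\mathfrak o/\mathfrak t)\le\sum_j q_j(q_j+1)/2$.
2. Suppose that $X$ is regular, or that the identity component of each isotropy group $K_x$ acts on $N_x$ through an abelian group. Then $\mathfrak t=0$, so the same bound holds for $\dim\mathfrak o$.

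The orbit space is a quotient of a manifold, so it is locally connected. If it is compact, it therefore has finitely many components. Theorem B needs neither compactness nor completeness. The unit groupoid of a round sphere attains the bound.

### Previous work and what is new

The bound $q(q+1)/2$ for manifolds is classical [KN]. Finite dimensionality is known for regular Riemannian foliations [Mo] and for orbifolds [BZ]. Corro and Galaz-García [CG] use Alexandrov geometry to bound the group of foliated isometries of a complete manifold with a closed singular Riemannian foliation. Their maps preserve the whole metric, whereas the flows here preserve only its transverse part.

The only argument for (∗) that I know of is the one in [HV]. It uses Riemannian desingularization of proper groupoids, lifting of automorphisms to the desingularization, Moerdijk's classification of regular groupoids, and Morita invariance of $\mathfrak o$. One could also approach Theorem B(1) through the connectedness and density of the regular stratum, which come from Molino's structure theory [Mo, Ch. 6].

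Our proof of B(1), given in full in §2, uses none of these tools, and no slice or linearization theorem. It crosses all singular orbits at once by Clairaut's conservation law. That argument, Theorem A and the corrected statement are the contributions of this paper. Lemmas 1 and 4 are known and are reproved here.

Section 5 treats the existence theorem and the slice theorem from the first half of [HV].

## 2. Proof of Theorem B(1)

We use two textbook facts.

* **(F1)** In a Riemannian submersion, a geodesic that starts orthogonal to a fibre stays orthogonal to the fibres and projects to a geodesic [ON].
* **(F2)** The Killing fields of a connected Riemannian $q$-manifold form a space of dimension at most $q(q+1)/2$ [KN, Ch. VI, Thm. 3.3]. Indeed, a Killing field is a Jacobi field along each geodesic, so it is determined by its value and its skew-symmetric covariant derivative at one point.

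For an arrow $g\colon x\to y$ we have $ds(\ker dt_g)=D_x$ and $dt(\ker ds_g)=D_y$. Therefore
$$ds_g^{-1}(D_x)=\ker ds_g+\ker dt_g=dt_g^{-1}(D_y).\tag{1}$$
Let $H_g$ be the orthogonal complement of this space. Then $ds$ and $dt$ map $H_g$ isometrically onto $N_x$ and $N_y$. So the *normal representation* $dt\circ(ds|_{H_g})^{-1}\colon N_x\to N_y$ is an isometry.

The flow of $\rho(\alpha)$ has the form $t\circ\sigma$, where $\sigma$ is a local section of $s$ obtained by flowing the units along $\alpha^r$. It thus acts on normal spaces by the normal representation. This is why $\delta\alpha$ is weak Killing.

Call a geodesic $\gamma$ of $M$ *horizontal* if $\dot\gamma\in N$ at all times.

**Lemma 1** ([dHF, §3.2]). *A geodesic with $\dot\gamma\in N$ at one time is horizontal.*

*Proof.* The set of times at which $\dot\gamma\in N$ is closed, since it is defined by the equations $\langle\rho(\alpha),\dot\gamma\rangle=0$ for $\alpha\in\Gamma(A)$.

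It is also open. At such a time, lift $\dot\gamma\in N_x$ through $ds$ to $H_{1_x}$, and let $\tilde\gamma$ be a short geodesic with this initial velocity. By (F1), applied to both $s$ and $t$, the velocity of $\tilde\gamma$ stays in $H$, and $s\circ\tilde\gamma=\gamma$. Hence $\dot\gamma\in ds(H)=N$ at nearby times. ∎

**Lemma 2** (conservation law). *If $(\xi,v)$ is weak Killing and $\gamma$ is horizontal, then $\langle v,\dot\gamma\rangle$ is constant along $\gamma$.*

*Proof.* Let $w\in N_x$. The normal component of $d\varphi_\tau(w)$ has length $|w|$, so $|d\varphi_\tau(w)|^2$ has a minimum at $\tau=0$. Its derivative there is $2\langle\nabla_wv,w\rangle$, which must vanish. Thus $\langle v,\dot\gamma\rangle'=\langle\nabla_{\dot\gamma}v,\dot\gamma\rangle=0$. ∎

**Lemma 3** (unique continuation). *Let $X$ be proper and let $(\xi,v)$ be weak Killing. The interior $U$ of $\{x: v(x)\in D_x\}$ is a union of orbits and is closed.*

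*Proof.* The field $\xi$ is both $s$-related and $t$-related to $v$. By (1), the set $\{x:v(x)\in D_x\}$ is a union of orbits. So is its interior, because $t(s^{-1}(U))$ is open.

Let $x_0\in\overline U$. Choose $r>0$ such that the closed ball $\overline B(x_0,3r)$ is compact and any two of its points are joined by a minimizing geodesic. Choose $y\in U\cap B(x_0,r)$. Its orbit $O_y$ lies in $U$, and it is closed by properness.

Fix any $x\in B(x_0,r)$. The set $O_y\cap\overline B(x,2r)$ is nonempty and compact, so $O_y$ has a point nearest to $x$. By the first variation formula, a minimizing geodesic from $x$ to this point meets $O_y$ orthogonally. By Lemma 1 it is horizontal. Hence the open subset
$$\Omega=\{w\in N_x:\ \exp_x(w)\text{ is defined and lies in }U\}$$
of $N_x$ is nonempty.

For $w\in\Omega$, the geodesic $\gamma(\tau)=\exp_x(\tau w)$ is horizontal and ends at a point where $v\in D$. Lemma 2 gives
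$$\langle v(x),w\rangle=\langle v(\gamma(1)),\dot\gamma(1)\rangle=0 .$$
A nonempty open subset of $N_x$ spans $N_x$, so $v(x)\in D_x$. Since $x$ was arbitrary, $B(x_0,r)\subset U$. ∎

*Proof of Theorem B(1).* Over the $j$-th component of the orbit space, choose a point whose orbit has codimension $q_j$. Near this point $\rho$ has constant rank, by semicontinuity. Frobenius' theorem gives a neighbourhood $W_j$ and a submersion $\pi_j\colon W_j\to B_j$ onto a $q_j$-dimensional ball, with connected fibres and $\ker d\pi_j=D$.

The fields $\rho(\alpha)$ span $D$, and their local flows preserve $\pi_j$ and the normal metric. So the normal metric descends to a Riemannian metric on $B_j$.

If $(\xi,v)$ is weak Killing, the flow of $v$ preserves $D$ and the normal metric. Hence $v|_{W_j}$ projects to a Killing field on $B_j$. The fields $\delta\alpha$ project to zero, so we get a linear map
$$\mathfrak o\longrightarrow\bigoplus_j\operatorname{Kill}(B_j).$$
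Its kernel contains $\mathfrak t$. Conversely, for a class in the kernel, the set $U$ of Lemma 3 contains every $W_j$. The image of $U$ in the orbit space is open, is closed, and meets every component. Thus $U=M$, and the kernel is exactly $\mathfrak t$. Now apply (F2). ∎

## 3. Proof of Theorem B(2)

A proper Lie groupoid has a normalized Haar system [Cr]. This is a family of compactly supported probability measures $\mu^x$ on $t^{-1}(x)$, invariant under left translation, such that integration over the fibres preserves smoothness. The next lemma is part of [CMS, Thm. 6.1].

**Lemma 4.** *On a proper groupoid, a multiplicative field $(\xi,v)$ with $v\in\rho(\Gamma(A))$ lies in $\operatorname{im}\delta$.*

*Proof.* After subtracting some $\delta\alpha$, we may assume $v=0$. Then $\xi(g)\in\ker ds\cap\ker dt$, so $\xi(g)$ can be translated on both sides. Multiplicativity reads $\xi(gh)=\xi(g)h+g\xi(h)$.

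Put $c(g)=\xi(g)g^{-1}\in\ker\rho_{t(g)}$. This is a smooth section of $t^*A$, and
$$c(gh)=c(g)+g\,c(h)\,g^{-1}.$$
Then $\beta(x)=\int c\,d\mu^x$ is a smooth section of $A$ with $\rho(\beta)=0$. Integrating the identity over $h$ gives $\beta(tg)=c(g)+g\beta(sg)g^{-1}$. That is,
$$\xi(g)=\beta(tg)g-g\beta(sg)=(\beta^r-\beta^l)(g).\qquad∎$$

It remains to show that, under either hypothesis of B(2), every smooth field $v$ tangent to the orbits lies in $\rho(\Gamma(A))$.

**The regular case.** Here $\rho\colon A\to D$ is a surjection of vector bundles, so it splits.

**The abelian case.** By a partition of unity, the question is local. This is the one place where we use the Weinstein–Zung linearization theorem [CS, PPT], in the following form. Each $x$ has a neighbourhood $P\times V$, with $V$ an invariant ball in $N_x$, over which $X$ is the product of the pair groupoid of $P$ and the action groupoid $K_x\ltimes V$.

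The $P$-component of $v$ comes from the algebroid of the pair groupoid. For the $V$-component, note that the identity component of $K_x$ acts through a torus. We can therefore write $N_x=\mathbb C^n\oplus\mathbb R^m$ so that the fundamental fields are
$$(ia_1z_1,\dots,ia_nz_n,0),$$
with $a$ ranging over a linear subspace $\mathfrak a\subset\mathbb R^n$.

By tangency, the $\mathbb R^m$-component of $v$ vanishes. Write $z_k=x_k+iy_k$, and let $b_k+ic_k$ be the $k$-th complex component of $v$. Tangency gives $x_kb_k+y_kc_k=0$, so $c_k$ vanishes on $\{x_k=0\}$. By Hadamard's lemma, $c_k=a_kx_k$ for a smooth function $a_k$. Then $b_k=-a_ky_k$, so the $k$-th component is $ia_kz_k$.

Where all $z_k\neq0$, tangency says that $(a_1,\dots,a_n)\in\mathfrak a$. By continuity this holds everywhere. Composing with a linear right inverse of $\operatorname{Lie}(K_x)\to\mathfrak a$ gives the required local section of $A$. ∎

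## 4. Proof of Theorem A

Write the points of $M=S^4\times S^1$ as $(z,h,\theta)$, with $z\in\mathbb C^2$ and $|z|^2+h^2=1$. The groupoid $SU(2)\times M\rightrightarrows M$ is compact, hence proper, and its orbit space is $[-1,1]\times S^1$. It has groupoid metrics by [dHF, Thm. 1]. Fix any one of them.

For $f\in C^\infty(S^1,\mathbb R)$, consider the vector field and its flow
$$v_f(z,h,\theta)=(if(\theta)z,0,0),\qquad \varphi_\tau(z,h,\theta)=(e^{i\tau f(\theta)}z,h,\theta).$$
The flow commutes with $SU(2)$, so $\mathrm{id}\times\varphi_\tau$ is a flow of groupoid automorphisms. Its generator $(\xi_f,v_f)$ is multiplicative. Since $SU(2)$ is transitive on each sphere about $0$ in $\mathbb C^2$, the field $v_f$ is tangent to the orbits.

**The field is weak Killing.** Each $k\in SU(2)$ induces an isometry $N_x\to N_{kx}$, namely the normal representation. It suffices to show that, on each single normal vector, $\varphi_\tau$ acts as some $k$ does.

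* Suppose $z\ne0$, and choose $k$ with $kx=\varphi_\tau(x)$. On $\{z\neq0\}$ the orbits are the fibres of the submersion $(h,\theta)$. Both $k$ and $\varphi_\tau$ preserve this submersion, so they induce the same map on $N_x$.
* Suppose $z=0$. Then $x$ is fixed, $N_x=T_xM=\mathbb C^2\oplus\mathbb R$, and $d\varphi_\tau(u,a)=(e^{i\tau f(\theta)}u,a)$. Given $(u,a)$, choose $k$ with $ku=e^{i\tau f(\theta)}u$.

Thus $f\mapsto[(\xi_f,v_f)]$ is a linear map $C^\infty(S^1,\mathbb R)\to\mathfrak t$.

**This map is injective.** If $(\xi_f,v_f)\in\operatorname{im}\delta$, there is a smooth $\alpha\colon M\to\mathfrak{su}(2)$ with
$$\alpha(z,h,\theta)\,z=if(\theta)\,z .$$
Put $z=\varepsilon u$ with $|u|=1$, and $h=\sqrt{1-\varepsilon^2}$. Divide by $\varepsilon$ and let $\varepsilon\to0$. Since $u$ is arbitrary, we get $\alpha(0,1,\theta)=if(\theta)I$. Elements of $\mathfrak{su}(2)$ have trace zero, so $f=0$. ∎

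**Where the earlier proof fails.** The argument in [HV] lifts fields to a regular desingularization $\tilde X$ and infers a surjection $\mathfrak o(\tilde X)\to\mathfrak o(X)$. The lift of $v_f$ is tangent to the orbits on a dense set, and hence everywhere, since $\tilde X$ is regular. Its class is zero by §3, while the class of $(\xi_f,v_f)$ is nonzero for $f\ne0$. So blowing down does not pass to the quotients by $\operatorname{im}\delta$.

**A related statement.** The fields $v_f$ annihilate all invariant functions. They therefore also contradict the assertion in [dMHV, Thm. A] that the multiplicative fields inducing the zero derivation on the orbit space are exactly $\operatorname{im}\delta$. The example does not affect the surjectivity part of that theorem.

**Credit.** In invariant theory it is known that a field annihilating the invariants need not be a combination of fundamental fields. This is the failure of the "Dixmier property"; see [Ra] and compare [Sch]. The example above multiplies one such field by an arbitrary function along the singular stratum.

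## 5. The existence theorem and the slice theorem

Let $X_n$ be the manifold of composable $n$-tuples of arrows, $n\geq1$. An *$n$-metric* is a metric on $X_n$ that is invariant under the vertex permutations $S_{n+1}$ and transverse to a face map $\partial\colon X_n\to X_{n-1}$. Here *transverse* means that $\partial$ is a Riemannian submersion for some metric on $X_{n-1}$. A groupoid metric is a $2$-metric.

The existence theorem of [HV, §3] is correct as stated. We use the same cotangent average as [HV], which goes back to [dHF]. Testing it on functions shortens the verification, treats every $n$ at once, and avoids comparing metrics and Haar measures on different levels.

**Theorem C** ([HV]). *Let a Lie 2-group $G_1\rightrightarrows G_0$ with $G_1$ compact act on $X$. If $X$ has an $n$-metric, then it has a $G_n$-invariant one. In particular, if $X$ is proper, the action is isometric for some groupoid metric.*

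*Proof.* Let $\mathcal B$ be the space of smooth functions on $X_n$ that are constant on the fibres of $\partial$. A metric with dual metric $\eta^*$ is transverse exactly when
$$\eta^*(df,df)\in\mathcal B\quad\text{for all }f\in\mathcal B.\tag{2}$$
Given an $n$-metric $\eta$, put $\bar\eta^*=\int_{G_n}g_*\eta^*\,dg$, using the Haar probability measure of the compact group $G_n$. This tensor is positive definite and $G_n$-invariant.

The action is a groupoid morphism, so $\partial(gx)=\partial(g)\partial(x)$. Hence $G_n$ preserves $\mathcal B$, and each $g_*\eta^*$ satisfies (2). Condition (2) is a family of linear equations on values of $\eta^*$, so $\bar\eta^*$ satisfies it too.

Likewise, each $\sigma\in S_{n+1}$ satisfies $\sigma(gx)=\sigma(g)\sigma(x)$. It acts on $G_n$ by an automorphism, which preserves $dg$. Thus
$$\sigma_*\bar\eta^*=\int_{G_n}\sigma(g)_*\sigma_*\eta^*\,dg=\bar\eta^* .$$
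Finally, every proper groupoid has a $2$-metric [dHF, Thm. 1]. ∎

**Remark.** The groupoid slice theorem of [HV, §3], on which their tubular neighbourhood theorem rests, needs a further hypothesis. Let $U(1)\rightrightarrows *$ act on $U(2)\rightrightarrows *$ by scalar multiplication. This 2-action is free and proper. A groupoid slice would be a Lie subgroup $S\subset U(2)$ with $\mathfrak u(2)=i\mathbb R I\oplus\operatorname{Lie}(S)$ and $S\cap U(1)I=\{I\}$. The first condition gives $\operatorname{Lie}(S)\supset[\operatorname{Lie}(S),\operatorname{Lie}(S)]=\mathfrak{su}(2)$. Then $-I\in S$, which contradicts the second condition.
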